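\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\HLk}{\mathcal H}
\newcommand{\HLD}{\mathcal{HD}}
\newcommand{\HLW}{\mathcal{HW}}
\newcommand{\HLV}{\mathcal{HV}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Integrals for homotopy links without compactifications]{Configuration space integrals for homotopy string links without compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koytcheff, Munson, and Voli\'c showed that configuration space integrals give a map from a differential graded algebra of diagrams to the de Rham complex of the space of homotopy string links in $\R^n$, $n\geq3$. The map is injective on cohomology in defect zero, and for $n=3$ it yields all finite type invariants. We give a short proof of these results that uses no compactified configuration spaces. A Leibniz rule for currents and one decay estimate replace the analysis of boundary faces, and a single exact computation gives both injectivity and universality.
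\end{abstract}

\maketitle
\tableofcontents
\parskip=4pt
\parindent=0cm

\section{Introduction}\label{S:Intro}

A homotopy string link consists of $m$ smooth lines in $\R^n$ which are standard near infinity and which may cross themselves but not each other. Koytcheff, Munson, and Voli\'c \cite{KMV} studied the space $\HLk_m^n$ of these links by means of \emph{configuration space integrals}, indexed by an algebra of diagrams $\HLD$ that is bigraded by \emph{defect} $d$ and \emph{order} $k$. We give a new proof of their main results, which for every $m\geq1$ are the following.

\begin{enumerate}
\item[(i)] For $n\geq3$, integration is a map of differential graded algebras
\[
I_\HLk\colon\HLD^d_k\longrightarrow\Omega^{k(n-3)+d}(\HLk_m^n),
\]
and it is injective on cohomology in defect zero (Theorem \ref{T:Main}).
\item[(ii)] For $n=3$, the integrals of defect zero cocycles are exactly the finite type invariants of homotopy string links. Integration is a section of the map which sends an invariant to its weight system (Theorem \ref{T:Universal}).
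\item[(iii)] The Milnor invariants of homotopy string links are sums of configuration space integrals, with top order part prescribed by their weight systems (Theorem \ref{T:Milnor}).
\end{enumerate}

The proof in \cite{KMV} follows the method of Bott and Taubes \cite{BT}. It compactifies configuration spaces of points on long links, builds bundles of manifolds with corners over $\HLk_m^n$, and applies Stokes' Theorem to four types of boundary faces, three of them by appeal to \cite{CCRL}. Injectivity and the finite type property are deduced from the corresponding theorems for embedded links \cite{CCRL,V}, and universality from a limiting argument as in \cite{Th}. The subsequent papers \cite{KV,KKV} build on that construction.

We treat the same integrals, on the whole complex $\HLD$, in three steps.
\begin{itemize}
\item The product of volume forms given by a graph satisfies the Leibniz rule as a current on Euclidean space. By induction the error in this rule is supported at one point. By scaling it is a multiple of the Dirac form, and a linear involution shows that the multiple is zero.
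\item Integrating out the points which are not on the link leaves a smooth, integrable form in the remaining parameters. What is left is an ordinary iterated integral over a polyhedron.
\item We resolve each double point of a singular link by \emph{two} independent detours, one on each strand. For $k$ double points, only a diagram with at least $2k$ vertices on the link can detect all the detours. In order at most $k$ this forces a chord diagram, whose integral is exactly a product of linking numbers.
\end{itemize}
Beyond elementary distribution theory, (i) and (ii) use only the standard fact that a finite type invariant determines a function on chord diagrams satisfying the 4T relation. For (iii) we also need to know that Milnor invariants have finite type. The companion statements in \cite{KMV} about spaces of embedded links are neither used nor reproved here.

Several of the ingredients have a history. The complex $\HLD$ and the decomposition into grafts are from \cite{KMV}. The involution is Kontsevich's \cite{K1}, and the forms $K_G$ below are those of his formality theorem \cite{K2,LV}. Composing them with iterated integrals is the approach to braids in \cite{KKV}. Our estimate is a form of power counting \cite{Wei,Hepp}, and the induction on diagonals is modeled on Epstein--Glaser renormalization \cite{EG}. Related vanishing results are proved with Schwinger parameters in \cite{BG,WW}. Cycles obtained by resolving double points appear in \cite{CCRL}. Replacing a crossing change by two detours is Goussarov's idea \cite{G} (see also \cite{BN3}), and forcing each vertex into its own region recalls \cite{KT}. The extension of weight systems in Section \ref{S:Defect0} is Bar-Natan's argument \cite{BN1,BN2}.

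\subsection{Organization of the paper}

\begin{itemize}
\item Section \ref{S:Links} fixes conventions about $\HLk_m^n$ and forms on it.
\item Section \ref{S:Diagrams} recalls the complex $\HLD$ and supplies what is needed about its cocycles of defect zero.
\item Section \ref{S:Integrals} carries out the three steps above, in Sections \ref{S:Currents}, \ref{S:Free}--\ref{S:Map}, and \ref{S:Cycles} respectively, and proves (i).
\item Section \ref{S:FT} specializes to $n=3$ and deduces (ii) and (iii).
\end{itemize}

\section{The space of homotopy string links}\label{S:Links}

Throughout, $m\geq1$, $n\geq3$, and coefficients are real.

\begin{defin}
The space $\HLk_m^n$ consists of the tuples $H=(H_1,\dots,H_m)$ of smooth maps $\R\to\R^n$ with pairwise disjoint images such that, for some $t_0$,
\[
H_i(t)=\left(t,\,|t|\left(\tfrac{m+1}2-i\right),0,\dots,0\right)\qquad\text{whenever }|t|\geq t_0 .
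\]
\end{defin}

A \emph{family} parametrized by a manifold $P$ is a collection $H^p\in\HLk_m^n$, smooth in $(p,t)$, for which $t_0$ can be chosen locally independent of $p$. As in \cite[Section 2.2]{KMV}, an element of $\Omega^*(\HLk_m^n)$ assigns a form on $P$ to every family, compatibly with pullback. The closed $0$-forms are the link-homotopy invariants.

For points of a Euclidean space, set
\[
\jb x=1+|x|,\qquad \rho(x,y)=\frac{|x-y|}{\jb x+\jb y}<1 .
\]

\begin{lemma}\label{L:Family}
In any family, the following hold locally uniformly in $p$. Each derivative of $H^p_i(t)$ of positive order is bounded, the ratio $\jb{H_i^p(t)}/\jb t$ lies between two positive constants, and $\rho(H_i^p(t),H_j^p(t'))\geq\varepsilon>0$ for all $t,t'$ and all $i\neq j$.
\end{lemma}

\begin{proof}
For bounded $t,t'$ this is compactness. In general each strand differs from the standard one by a bounded amount, and agrees with it for $|t|\geq t_0$. The distance between two different standard strands is a continuous function of $(t,t')$ which is homogeneous of degree one and positive away from the origin.
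\end{proof}

\section{The diagram complex for homotopy string links}\label{S:Diagrams}

\subsection{Diagrams and grafts}

\begin{defin}
A \emph{link diagram} is a finite graph in which no edge joins a vertex to itself, and whose vertices are divided into \emph{segment} and \emph{free} vertices. Each segment vertex is assigned to one of $m$ segments, and the vertices on a segment are linearly ordered. Every segment vertex meets at least one edge. Every free vertex meets at least three edges and is joined by a path to a segment vertex.
\end{defin}

Isomorphisms must preserve the segments and their orders. An edge is a \emph{chord} if both of its ends are segment vertices, and a \emph{leg} if exactly one is. An \emph{arc} is a pair $a<b$ of consecutive vertices on a segment.

\begin{defin}
Consider the equivalence relation on edges generated by sharing a free vertex. An equivalence class, together with its endpoints, is a \emph{graft}. A link diagram is a \emph{homotopy diagram} if each graft has at most one vertex on each segment.
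\end{defin}

Equivalently, every path between distinct vertices of one segment visits another segment, which is the condition in \cite[Section 3.3]{KMV}. If a diagram has $r$ segment vertices, $s$ free vertices, and edge set $E$, its \emph{order} is $k=|E|-s$ and its \emph{defect} is $d=2|E|-3s-r\geq0$. Thus
\begin{equation}\label{E:Count}
r+s=2k-d .
\end{equation}
The defect is zero when each segment vertex meets one edge and each free vertex meets three. A \emph{chord diagram} is a diagram of defect zero without free vertices.

To keep track of signs, attach a symbol $[v]$ to each vertex, of degree $-1$ for a segment vertex and $-n$ for a free one. Attach a symbol $\omega_e=\omega_{vw}$ of degree $n-1$ to an edge $e$ directed from $v$ to $w$. The symbols are graded commutative, and $\omega_{wv}=(-1)^n\omega_{vw}$. An \emph{orientation} is a word in which each vertex and each edge appears once. We identify an oriented diagram $\Gamma$ with its word, which has degree $|\Gamma|=k(n-3)+d$.

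\begin{defin}
The space $\HLD=\bigoplus\HLD^d_k$ is spanned by the isomorphism classes of oriented homotopy diagrams, subject to these sign rules and to the relation that a diagram with a multiple edge is zero.
\end{defin}

A diagram without multiple edges is therefore zero only if one of its automorphisms reverses its orientation.

\subsection{Algebraic structures on the diagram complex}

Let $e$ be an edge from $v$ to a free vertex $w$, or an arc $a<b$. The \emph{contraction} $\Gamma/e$ merges the two ends of $e$ and is oriented by the respective rules
\begin{equation}\label{E:Contract}
[w]\,\omega_{vw}\,\Gamma'\longmapsto(-1)^n\,\Gamma'|_{w=v},\qquad\qquad [b]\,\Gamma'\longmapsto-\Gamma'|_{b=a}.
\end{equation}
If both ends of an edge are free, either may be used, because $[w]\omega_{vw}[v]=[v]\omega_{wv}[w]$. Set $\delta\Gamma=\sum_e\Gamma/e$, summing over all arcs and all edges other than chords. The \emph{shuffle product} $\Gamma_1\bullet\Gamma_2$ is the sum over all ways of interleaving the vertices of $\Gamma_1$ and $\Gamma_2$ on each segment, every term being oriented by the word $\Gamma_1\Gamma_2$.

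\begin{prop}
$(\HLD,\delta,\bullet)$ is a commutative differential graded algebra. The differential preserves the order and raises the defect by one.
\end{prop}

\begin{proof}
Contracting an edge replaces its graft by grafts with no new segment vertices. Contracting an arc leaves the grafts intact, since none contains both of its ends. So $\delta$ preserves $\HLD$, and the gradings are read off from the definitions.

Two successive contractions can be made in either order, and they delete disjoint blocks of odd degree from the word. Hence the terms of $\delta^2$ cancel in pairs. (If a multiple edge appears in one order, one also appears in the other, and both terms are zero.)

The product is associative and graded commutative because concatenation of words is. In $\delta(\Gamma_1\bullet\Gamma_2)$, an arc joining a vertex $a$ of $\Gamma_1$ to a vertex $b$ of $\Gamma_2$ occurs in pairs of shuffles that differ by interchanging $a$ and $b$. Its two contractions cancel since $[a][b]=-[b][a]$. The other terms add up to $\delta\Gamma_1\bullet\Gamma_2+(-1)^{|\Gamma_1|}\Gamma_1\bullet\delta\Gamma_2$.
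\end{proof}

\begin{rem}
These rules give the signs of \cite[Definition 3.19]{KMV}, provided that in the sign of an edge for even $n$ one counts segment vertices rather than free ones, as $\delta^2=0$ requires.
\end{rem}

\subsection{The diagram complex in defect zero}\label{S:Defect0}

There are no diagrams of negative defect, so the cohomology $\Ho^0(\HLD^*_k)$ in defect zero is just the space of cocycles in $\HLD^0_k$.

\begin{lemma}\label{L:ChordPart}
In a nonzero cocycle $\gamma\in\HLD^0_k$, some chord diagram has a nonzero coefficient.
\end{lemma}

\begin{proof}
Let $\Gamma$ occur in $\gamma$ with the least number $s$ of free vertices, and suppose $s>0$. Choose a leg $e$, with segment vertex $a$, and let $\Lambda=\Gamma/e$. Then $\Lambda$ has no multiple edge, and $a$ is its only segment vertex meeting two edges. The pair $(\Gamma,e)$ is recovered by pulling these two edges off $a$. So automorphisms of $\Lambda$ lift to $\Gamma$, whence $\Lambda\neq0$, and no other edge contraction of a defect zero diagram yields $\pm\Lambda$. An arc contraction yielding $\pm\Lambda$ would start from a diagram with $s-1$ free vertices, and $\gamma$ contains none. Thus $\Lambda$ survives in $\delta\gamma$, a contradiction.
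\end{proof}

For the rest of this section $n=3$. A \emph{forest} will mean a link diagram of defect zero, not necessarily a homotopy diagram, whose graph has no cycles and which has a cyclic order of the half-edges at each free vertex. These cyclic orders determine an orientation (compare \cite{Th,KT}). Namely, write $\omega_{vw}$ as the product of two odd symbols, the half-edge at $v$ followed by the half-edge at $w$. Then multiply together the even blocks
\begin{equation}\label{E:Blocks}
[a]\,h\quad\text{for each segment vertex},\qquad h_1h_2h_3\,[v]\quad\text{for each free vertex}.
\end{equation}
In particular chord diagrams have a standard orientation, with one block $[b][a]\omega_{ab}$ for each chord.

Let $e$ be a leg of a forest $S$, with cyclic order $(e,h_1,h_2)$ at its free vertex. Delete $e$ and this vertex, and attach $h_1$ and $h_2$ to the segment at consecutive points where $e$ ended. Call the result $T_e$ if $h_1$ comes first, and $U_e$ otherwise. For an edge between free vertices with cyclic orders $(h_1,h_2,g)$ and $(g',h_3,h_4)$, where $g,g'$ are the halves of that edge, let $X_1,X_2,X_3$ be the forests obtained by permuting $h_1,h_2,h_3$ cyclically.

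\begin{defin}\label{D:Weight}
A \emph{weight system} of order $k$ is a function $W$ on forests of order $k$ which changes sign when one cyclic order is reversed, vanishes on forests that are not homotopy diagrams, and satisfies
\[
W(S)=W(T_e)-W(U_e)\quad\text{(STU)},\qquad W(X_1)+W(X_2)+W(X_3)=0\quad\text{(IHX)}.
\]
The space of weight systems of order $k$ is denoted by $\HLW_k$.
\end{defin}

In \cite{KMV}, weight systems are functions on all homotopy diagrams of defect zero which vanish on those with a cycle. Extension by zero identifies the two notions: if one term of an STU or IHX relation has a cycle, then each term has a cycle or fails to be a homotopy diagram.

A function $w$ on chord diagrams satisfies the \emph{4T relation} if, for every forest with exactly one free vertex, $w(T_e)-w(U_e)$ is the same for the three legs $e$.

\begin{prop}\label{P:Extend}
Suppose a function $w$ on chord diagrams of order $k$ satisfies 4T and vanishes whenever a chord has both ends on one segment. Then $w$ extends uniquely to a weight system.
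\end{prop}

\begin{proof}
Induct on the number $s$ of free vertices. STU forces $W(S)=W(T_e)-W(U_e)$, and we must see that this is independent of the leg $e$. For $s=1$ this is 4T. Two legs at different free vertices give the same value, since expanding at both, in either order, gives the same four terms. If $s\geq2$, the free vertices span an acyclic graph with at least two vertices of valence at most one, so legs occur at two different free vertices. Hence all legs give the same value.

Now root one tree of a forest at any of its segment vertices, and read it as a Lie monomial in its other leaves. Repeated STU at the root expands the brackets as commutators, a word standing for a sequence of chords from consecutive points at the root to the leaves. Antisymmetry follows, and so does IHX, which is the Jacobi identity when the root lies beyond $h_4$. If the tree has two vertices on one segment, take one of them as the root. Every term then contains a chord with both ends on that segment, so $W$ vanishes.
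\end{proof}

\begin{prop}\label{P:Cocycle}
For $W\in\HLW_k$, the element $\gamma_W=\sum_FW(F)\,F$ is a cocycle, where $F$ runs over the forests of order $k$ that are homotopy diagrams, each taken with one choice of cyclic orders.
\end{prop}

\begin{proof}
Let $\Lambda$ be a contraction of some $F$. Both $F$ and $\Lambda$ are acyclic graphs whose leaves are segment vertices, so neither has nontrivial automorphisms. The coefficient of $\Lambda$ in $\delta\gamma_W$ therefore has one term for each of the three ways of expanding its exceptional vertex. We may include expansions which are not homotopy diagrams, as $W$ vanishes on them.

If $\Lambda=[a]h_1h_2\Gamma'$ has two edges at the segment vertex $a$, the expansions are
\[
S=[a]g\cdot g'h_1h_2[v]\,\Gamma',\qquad T=[a]h_1\cdot[b]h_2\,\Gamma',\qquad U=[a]h_2\cdot[b]h_1\,\Gamma',
\]
where $gg'=\omega_{av}$ and $a<b$. By \eqref{E:Contract} they contract to $\Lambda$, $-\Lambda$, and $\Lambda$. The coefficient is $W(S)-W(T)+W(U)=0$.

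If $\Lambda=h_1h_2h_3h_4[v]\Gamma'$ has four edges at the free vertex $v$, the expansions are $X_1,X_2,X_3$. Each contracts to $-\Lambda$, since cyclic permutations of $h_1,h_2,h_3$ are even. The coefficient vanishes by IHX.
\end{proof}

\section{Configuration space integrals and cohomology of homotopy string links}\label{S:Integrals}

\subsection{Products of volume forms as currents}\label{S:Currents}

We return to arbitrary $n\geq3$. Fix a smooth top form on $S^{n-1}$ of total integral one which the antipodal map multiplies by $(-1)^n$. Let $\omega$ be its pullback to $\R^n\setminus\{0\}$ by $x\mapsto x/|x|$. The coefficients of $\omega$ are homogeneous of degree $1-n$. We regard currents as forms with distribution coefficients. Then $d\omega=\tau$, where $\tau$ is the Dirac $n$-form at the origin.

Let $G$ be a graph with vertex set $V$ and directed edges $e_1,\dots,e_N$, none joining a vertex to itself. For $x\in(\R^n)^V$ and $e$ directed from $v$ to $w$, put $x_e=x_w-x_v$. Let $\omega_e$ and $\tau_e$ be the pullbacks of $\omega$ and $\tau$ by $x_e$, and let
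\[
\omega_G=\omega_{e_1}\wedge\dots\wedge\omega_{e_N}.
\]
This form vanishes if $G$ has a multiple edge, and its coefficients are always $O(\prod_e|x_e|^{1-n})$.

\begin{lemma}\label{L:Forest}
Suppose $\omega_G$ is not identically zero. There is a number $0<\lambda<n$ such that, for all $0<\ell_e\leq1$,
\[
\prod_e\ell_e^{1-n}\leq\sum_F\prod_{e\in F}\ell_e^{-\lambda},
\]
where $F$ runs over the maximal acyclic sets of edges. Consequently every $\omega_G$ is locally integrable on $(\R^n)^V$.
\end{lemma}

\begin{proof}
Let $E'$ be a nonempty set of edges, and let $q$ be its rank, the size of a maximal acyclic subset. The tuples $(x_e)_{e\in E'}$ form a vector space of dimension $nq$, and $\bigwedge_{e\in E'}\omega_e$ is a nonzero form pulled back from an open subset of its unit sphere. So $(n-1)|E'|<nq$. Choose $\lambda<n$ with $(n-1)|E'|\leq\lambda q$ for all $E'$.

Renumber the edges so that $\ell_1\leq\dots\leq\ell_N$, and set $\ell_{N+1}=1$. Let $q_j$ be the rank of the first $j$ edges, and let $F$ consist of the edges at which the rank increases. Then
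\[
\prod_j\ell_j^{1-n}=\prod_j(\ell_{j+1}/\ell_j)^{(n-1)j}\leq\prod_j(\ell_{j+1}/\ell_j)^{\lambda q_j}=\prod_{e\in F}\ell_e^{-\lambda}.
\]
For the last assertion, take $\ell_e$ proportional to $|x_e|$. The vectors $x_e$, $e\in F$, are part of a system of linear coordinates, and $|x|^{-\lambda}$ is locally integrable on $\R^n$.
\end{proof}

Suppose now that $G$ has no multiple edges. The restriction of $\bigwedge_{e'\neq e}\omega_{e'}$ to the subspace $x_e=0$ is the locally integrable form $\omega_{G/e}$. Its product with $\tau_e$ is thus a well-defined current, and this gives a meaning to the terms in the next statement.

\begin{prop}\label{P:Leibniz}
As currents on $(\R^n)^V$,
\[
d\omega_G=\sum_{j=1}^N(-1)^{(n-1)(j-1)}\,\omega_{e_1}\wedge\dots\wedge\tau_{e_j}\wedge\dots\wedge\omega_{e_N}.
\]
\end{prop}

\begin{proof}
Let $\Theta$ be the difference of the two sides. Reordering or redirecting edges changes both sides by the same sign. We induct on $|V|$, the case $|V|=1$ being trivial. We use the Leibniz rule only where it is standard: for currents in independent variables, and for a current times a smooth form.

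If a vertex $v$ has valence zero or one, then $\omega_G$ is the product of $\omega_{G-v}$ with $1$ or with some $\omega_e$. As $x_e$ is independent of the variables of $G-v$, induction gives $\Theta=0$. So assume that all valences are at least two.

Take a point at which the $x_v$ are not all equal, and partition $V$ by the value of $x_v$ there. Near this point, $\omega_G$ is a smooth closed form times the product of the forms of the subgraphs induced on the parts. These involve independent variables, so by induction $\Theta$ vanishes near the point.

Everything depends only on differences of the $x_v$. We may therefore view $\Theta$ as a current on $Q=(\R^n)^V/\R^n$, where it is supported at the origin. It is then a finite combination of derivatives of the Dirac distribution times constant forms. Dilation by $c>0$ multiplies a term with $j$ derivatives and form degree $q$ by $c^{\,q-\dim Q-j}$. Since $\Theta$ is dilation invariant, it is a multiple of the top degree Dirac form $\tau_Q$. In particular it is zero unless
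\[
(n-1)N+1=n(|V|-1).
\]
In that case $2N<\frac{2n}{n-1}|V|\leq3|V|$, so some vertex $v$ has valence two. Let $a,b$ be its neighbors. The linear involution $\sigma$ of $Q$ which replaces $x_v$ by $x_a+x_b-x_v$ interchanges the edge vectors $x_v-x_a$ and $x_b-x_v$ and fixes the others. Hence $\sigma^*$ multiplies both sides of the formula by $(-1)^{n-1}$. But $\det\sigma=(-1)^n$, so $\sigma^*\tau_Q=(-1)^n\tau_Q$. It follows that $\Theta=0$.
\end{proof}

\subsection{Integration over the free vertices}\label{S:Free}

Call $G$ \emph{pinned} if it is connected, has at least one edge, and its vertices are divided into a nonempty set $A$ and a set $B$ of free vertices of valence at least three. A graft is pinned, with $A$ its set of segment vertices, and so is its contraction along an edge other than a chord. Write $y=(x_a)_{a\in A}$ for a point of the open configuration space $C(A,\R^n)$, and define
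\[
K_G=\int_{(\R^n)^B}\omega_G .
\]
Our sign convention is to write the volume form of the variable being integrated on the left. Integration over $x_v$ then commutes with forms in the other variables, with other integrations, and with $d$ exactly as the symbol $[v]$ does. So $K_G$ is obtained from a word in the free vertices and edges of $G$ by reading $[v]$ as integration over $x_v$.

Let $\theta(y)=\min_a\jb{y_a}/\max_a\jb{y_a}$.

\begin{prop}\label{P:Estimate}
For a pinned graph $G$, the integral $K_G$ converges absolutely, locally uniformly in $y$, and is a smooth form on $C(A,\R^n)$. For each $\varepsilon>0$, on the set where $\rho(y_a,y_b)\geq\varepsilon$ for all $a\neq b$, each partial derivative of its coefficients, of any order $\geq0$, is bounded by a constant times
\[
M(y)=\theta(y)^{1/2}\prod_{a\in A}\jb{y_a}^{-1}.
\]
\end{prop}

\begin{proof}
We may assume $\omega_G\not\equiv0$. Constants below do not depend on $y$. We first show that
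\begin{equation}\label{E:Majorant}
\int_{(\R^n)^B}\prod_e|x_e|^{1-n}\,dx\leq C\,M(y).
\end{equation}
For an edge $e$ joining $v$ and $w$, put $\rho_e=\rho(x_v,x_w)$ and $\theta_e=\theta(x_v,x_w)$. Then
\[
|x_e|\geq\rho_e\max(\jb{x_v},\jb{x_w})=\rho_e\,\theta_e^{-1/2}\jb{x_v}^{1/2}\jb{x_w}^{1/2}.
\]
Since $(n-1)/2\geq1$ and $3(n-1)/2\geq n$, the valence conditions give
\[
\prod_e|x_e|^{1-n}\leq\prod_{a\in A}\jb{y_a}^{-1}\prod_{v\in B}\jb{x_v}^{-n}\prod_e\theta_e\,\rho_e^{1-n}.
\]
Connectedness gives $\prod_e\theta_e\leq\theta(y)$, and Lemma \ref{L:Forest} bounds $\prod_e\rho_e^{1-n}$ by a sum over spanning trees of $\prod\rho_e^{-\lambda}$.

Every simple path between distinct vertices $a,b\in A$ has an edge with $\rho_e\geq\varepsilon'$, where $\varepsilon'=\min(1,\varepsilon)\,2^{-|V|}/3$. Otherwise $\jb{x_v}$ would at most double at each step, and adding the lengths of the steps would give $|y_a-y_b|<3\cdot2^{|V|}\varepsilon'\jb{y_a}\leq\varepsilon\jb{y_a}$. Deleting such edges from a spanning tree, one at a time, costs only a constant factor and leaves a spanning acyclic subgraph $F$ with exactly one vertex of $A$ in each component. Summing over all such $F$, we obtain
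\[
\prod_e|x_e|^{1-n}\leq C\,M(y)\sum_F\ \prod_{e\in F}\theta_e^{1/2}\rho_e^{-\lambda}\prod_{v\in B}\jb{x_v}^{-n}.
\]
Now integrate the free vertices of $F$ one by one, from the leaves toward $A$. Each step is bounded by
\[
\sup_{z\in\R^n}\int_{\R^n}\theta(x,z)^{1/2}\rho(x,z)^{-\lambda}\jb x^{-n}\,dx ,
\]
which is finite. Indeed, where $|x-z|\leq\jb z/2$ the integrand is at most $C\jb z^{\lambda-n}|x-z|^{-\lambda}$, and this has bounded integral because $\lambda<n$. Elsewhere $\rho(x,z)\geq1/5$, and the integral is at most a constant times
\[
\int_0^\infty\min\left(R/\jb z,\ \jb z/R\right)^{1/2}\frac{dR}R=4 .
\]
This proves \eqref{E:Majorant}.

To differentiate, we make the singularities stationary. Fix $y^0$ in the given set, so that the points $y^0_a$ are at least $2\varepsilon$ apart. Let $\varphi$ be a smooth function supported in $|z|<\varepsilon$ with $\varphi(0)=1$, and put
\[
\Phi_y(z)=z+\sum_a\varphi(z-y_a^0)\,(y_a-y_a^0).
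\]
For $y$ near $y^0$, the map $\Phi_y-\mathrm{id}$ has Lipschitz constant at most $1/2$, so $\Phi_y$ is an orientation-preserving diffeomorphism taking each $y_a^0$ to $y_a$. Substitute $x_v=\Phi_y(z_v)$ for all $v$, with $z_a=y_a^0$ for $a\in A$. Then $x_e$ is an affine function of $y$ with $|x_e|\geq|z_e|/2$ and $|\partial_yx_e|\leq C|z_e|$. The coefficients of $dx_e$ and their $y$-derivatives are bounded. By the homogeneity of $\omega$, each $y$-derivative of $\omega_e$ is now $O(|z_e|^{1-n})$. So \eqref{E:Majorant} at $y^0$ allows us to differentiate under the integral and gives the stated bounds.
\end{proof}

\begin{cor}\label{C:dK}
For a graft $G$ without multiple edges, $dK_G=\sum_eK_{G/e}$, where $e$ runs over the edges other than chords.
\end{cor}

\begin{proof}
Restrict Proposition \ref{P:Leibniz} to $C(A,\R^n)\times(\R^n)^B$, where $\tau_e=0$ for a chord $e$. Multiply by $\chi(x/R)$, where $\chi$ is a compactly supported function of the free variables equal to one near zero, and integrate over those variables. By Proposition \ref{P:Estimate} for $G$ and the $G/e$, we may let $R\to\infty$, and the term containing the derivative of the cutoff is $O(1/R)$. If $e$ points to the free vertex $w$, then $d$ passes the integration over $x_w$ with sign $(-1)^n$, and integrating against $\tau_e$ sets $x_e=0$. This is the first rule in \eqref{E:Contract}.
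\end{proof}

\subsection{Integration is a map of differential graded algebras}\label{S:Map}

Fix a family $H^p$, $p\in P$, and a homotopy diagram $\Gamma$ with segment vertices $a_1,\dots,a_r$ and grafts $G_1,\dots,G_l$. Up to sign, its word is $[a_1]\cdots[a_r]\,G_1\cdots G_l$, where the word of a graft lists its free vertices and edges. Give each segment vertex $a$ a parameter $t_a\in\R$, and set $y_a=H_i^p(t_a)$ if $a$ is on the $i$th segment.

The segment vertices of one graft $G$ lie on different strands, so their positions $y_a$ are distinct. Thus $K_G$ pulls back to a smooth form $\kappa_G$ on all of $P\times\R^r$. Let $\kappa_\Gamma=\kappa_{G_1}\wedge\dots\wedge\kappa_{G_l}$.

\begin{lemma}\label{L:Decay}
Locally uniformly in $p$, the coefficients of $\kappa_\Gamma$ and each of their derivatives are $O\big(\prod_a\jb{t_a}^{-1-1/(2m)}\big)$.
\end{lemma}

\begin{proof}
Every segment vertex lies in some graft, so it suffices to prove this for one graft $G$, with the product taken over its set $A$ of segment vertices.

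Suppose $|t_a|>t_0$ for all $a\in A$. The directions $x_e/|x_e|$ are then independent of $p$, and unchanged when the $t_a$ and the free points are all scaled by a factor near one. The map to $(S^{n-1})^{E}$ which they define has rank less than
\[
|A|+n|B|\leq\tfrac{n-1}2\,(|A|+3|B|)\leq(n-1)|E| .
\]
So the integrand vanishes, and $\kappa_G=0$ on this region.

Elsewhere some $|t_a|\leq t_0$. Since $|A|\leq m$, Lemma \ref{L:Family} gives $\theta(y)\leq C/\max_a\jb{t_a}\leq C\prod_a\jb{t_a}^{-1/m}$. Now apply Proposition \ref{P:Estimate}, Lemma \ref{L:Family}, and the chain rule.
\end{proof}

Let $\Delta_\Gamma\subset\R^r$ be the polyhedron on which $t_a\leq t_b$ for every arc $a<b$. Reading $[a]$ as integration over $t_a$, define
\[
I_\HLk(\Gamma)=\int_{\Delta_\Gamma}\kappa_\Gamma .
\]
By Lemma \ref{L:Decay}, this is a smooth form on $P$ of degree $|\Gamma|$. It is natural in $P$, so it is a form on $\HLk_m^n$. It respects the relations in $\HLD$, since integrations and the forms $\omega_e$ obey the same sign rules as their symbols, and $\omega_e\wedge\omega_e=0$. By Fubini's Theorem it is the integral defined in \cite{KMV}: the integrands are the same, and the domains differ by sets of measure zero.

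\begin{prop}\label{P:DGA}
$I_\HLk$ is a map of differential graded algebras.
\end{prop}

\begin{proof}
The polyhedron $\Delta_{\Gamma_1}\times\Delta_{\Gamma_2}$ is the union of the polyhedra of the shuffles of $\Gamma_1$ and $\Gamma_2$, which overlap in measure zero. Fubini's Theorem gives $I_\HLk(\Gamma_1\bullet\Gamma_2)=I_\HLk(\Gamma_1)\wedge I_\HLk(\Gamma_2)$.

Lemma \ref{L:Decay} lets us apply Stokes' Theorem on $\Delta_\Gamma$, by inserting a cutoff $\chi(t/R)$ as before. The interior term is $(-1)^r\int_{\Delta_\Gamma}d\kappa_\Gamma$. By Corollary \ref{C:dK}, it is the sum of the $I_\HLk(\Gamma/e)$ over edges $e$ other than chords. The facets of $\Delta_\Gamma$ are given by $t_a=t_b$ for the arcs $e=(a,b)$, and on such a facet $\kappa_\Gamma$ restricts to the integrand for $\Gamma/e$. Its sign is that of the second rule in \eqref{E:Contract}, because
\[
d\int_{t_b\geq t_a}\eta=-\int_{t_b\geq t_a}d\eta-\eta|_{t_b=t_a}.
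\]
Hence $dI_\HLk(\Gamma)=I_\HLk(\delta\Gamma)$.
\end{proof}

\subsection{Injectivity in defect zero}\label{S:Cycles}

A \emph{$k$-singular homotopy link} $H$ is defined like an element of $\HLk_m^n$, except that different strands meet at exactly $k$ points. Each of these points is required to have exactly two preimages, with independent tangent vectors. Joining the two preimages of each gives a homotopy chord diagram $D(H)$ of order $k$. Every homotopy chord diagram arises in this way: place $k$ crossings in disjoint balls and connect them by paths in general position.

Around the double points choose disjoint open sets, each with coordinates in $\R\times\R\times\R^{n-2}$, in which $H$ consists of the first two coordinate axes. Let $\varphi\colon\R\to[0,1]$ be smooth and compactly supported with $\varphi(0)=1$, and fix $\xi_0\in S^{n-3}\subset\R^{n-2}$. In each of the open sets, replace the two axes by the \emph{detours}
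\begin{align*}
\alpha_\xi(z)&=(z,\,0,\,\varphi(z)\xi),\quad\xi\in S^{n-3},\\
\beta_+(z)&=(0,\,z,\,0)\quad\text{or}\quad\beta_-(z)=(0,\,z,\,2\varphi(z)\xi_0).
\end{align*}
Since $\xi$ is neither $0$ nor $2\xi_0$, the detours never meet. We obtain a family in $\HLk_m^n$ parametrized by
\[
Z_H=(S^{n-3}\times S^0)^k .
\]
The two points of any $0$-sphere carry opposite signs. We give the sign $+$ to $\beta_+$ and, if $n=3$, to the $\alpha_\xi$ which crosses $\beta_+$ positively.

Write $Z_1,\dots,Z_{2k}$ for the spheres in $Z_H$, and $J_1,\dots,J_{2k}\subset\sqcup_m\R$ for the disjoint compact parameter intervals containing the corresponding detours. The $j$th detour sweeps out a cycle $C_j\colon Z_j\times J_j\to\R^n$, since its endpoints stay fixed. Each $C_j$ bounds in its coordinate neighborhood, so cycles at different double points are unlinked. At one double point, the first cycle bounds the chain $\{\alpha_\xi(z):|\xi|\leq1\}$, which misses $\beta_-$ and meets $\beta_+$ once, transversally. These two cycles thus have linking number $\pm1$, and our conventions make it $+1$ when $n=3$.

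\begin{prop}\label{P:Pairing}
Let $H$ be $k$-singular, and let $\Gamma$ be a homotopy diagram of degree $k(n-3)$ and order at most $k$. Then $\int_{Z_H}I_\HLk(\Gamma)=0$ unless $\Gamma=\pm D(H)$, and
\[
\int_{Z_H}I_\HLk(D(H))=\pm1 .
\]
For $n=3$ and the standard orientation of $D(H)$, the sign is $+$.
\end{prop}

\begin{proof}
The quantity in question is the integral of $\kappa_\Gamma$ over $Z_H\times\Delta_\Gamma$. On the open set of those $t$ for which no $t_a$ lies in $J_j$, the form $\kappa_\Gamma$ is pulled back along the projection forgetting $Z_j$. Its integral over $Z_j$ is then zero. So only those $t$ contribute for which each of the $2k$ intervals contains a segment vertex.

By \eqref{E:Count}, $\Gamma$ has at most $2k$ vertices in all. The integral therefore vanishes unless $\Gamma$ is a chord diagram of order $k$ with exactly one vertex in each $J_j$. The orders on the segments determine which vertex lies in which interval. The domain becomes $\prod_j(Z_j\times J_j)$, and the integral is, up to sign, the product over the chords of $\Gamma$ of the Gauss integrals
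\[
\int_{C_i\times C_j}\omega ,
\]
where $J_i$ and $J_j$ contain the ends of the chord. Such a factor is $\pm1$ if $C_i$ and $C_j$ belong to the same double point, and zero otherwise. So the product is nonzero only for $\Gamma=\pm D(H)$. For $n=3$, the standard block $[b][a]\omega_{ab}$ is even and gives the Gauss linking integral with its usual sign, so each factor is $+1$.
\end{proof}

\begin{thm}\label{T:Main}
For $m\geq1$ and $n\geq3$, the map
\[
I_\HLk\colon\HLD^d_k\longrightarrow\Omega^{k(n-3)+d}(\HLk_m^n)
\]
is a map of differential graded algebras, and the induced map $\bigoplus_k\Ho^0(\HLD^*_k)\to\Ho^*(\HLk_m^n)$ is injective.
\end{thm}

\begin{proof}
The first statement is Proposition \ref{P:DGA}. Let $\gamma$ be a nonzero cocycle of defect zero, homogeneous in degree, and let $k$ be the largest order occurring in it. (For $n\geq4$ only one order occurs.) By Lemma \ref{L:ChordPart}, some chord diagram $D$ of order $k$ has a nonzero coefficient in $\gamma$. Choose $H$ with $D(H)=D$. By Proposition \ref{P:Pairing}, the integral of $I_\HLk(\gamma)$ over the closed manifold $Z_H$ is that coefficient up to sign. Hence $I_\HLk(\gamma)$ is not exact.
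\end{proof}

\section{Configuration space integrals and finite type invariants of homotopy string links}\label{S:FT}

From now on $n=3$, so that degree and defect coincide.

\subsection{Finite type invariants and chord diagrams}

An invariant $V\in\Ho^0(\HLk_m^3)$ is extended to singular homotopy links by the Vassiliev skein relation: at each double point, take the positive resolution minus the negative one. The space $\HLV_k$ of invariants of \emph{type $k$} consists of those which vanish on all $(k+1)$-singular homotopy links. We set $\HLV_{-1}=0$.

We recall the elementary half of finite type theory \cite{BN1,BN2}. If $V\in\HLV_k$, then the value of $V$ on a $k$-singular $H$ depends only on $D(H)$, because two such links with the same diagram are related by crossing changes. The resulting function on chord diagrams, taken to be zero when a chord has both ends on one segment, satisfies the 4T relation, as one sees by carrying a strand around a double point. By Proposition \ref{P:Extend}, it extends uniquely to a weight system $f(V)$. This defines a map
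\[
f\colon\HLV_k\longrightarrow\HLW_k ,
\]
whose kernel is $\HLV_{k-1}$ by definition.

\subsection{Integrals and finite type invariants}

\begin{prop}\label{P:Symbol}
If $\gamma\in\HLD^0_k$ is a cocycle, then $I_\HLk(\gamma)\in\HLV_k$. The value of $f(I_\HLk(\gamma))$ on a homotopy chord diagram is the coefficient of that diagram in $\gamma$.
\end{prop}

\begin{proof}
By Proposition \ref{P:DGA}, $V=I_\HLk(\gamma)$ is an invariant. For any singular $H$, the integral $\int_{Z_H}V$ is a signed sum of values of $V$. Where $\beta_-$ is used, the two choices of $\alpha_\xi$ are link-homotopic through the $\alpha_\xi$ with $|\xi|\leq1$, so all terms involving some $\beta_-$ cancel. The remaining terms are the resolutions of $H$, with the signs of the skein relation. Thus
\[
V(H)=\int_{Z_H}V .
\]
By Proposition \ref{P:Pairing}, this is zero if $H$ is $(k+1)$-singular, and it is the coefficient of $D(H)$ in $\gamma$ if $H$ is $k$-singular.
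\end{proof}

\begin{thm}\label{T:Universal}
For $k\geq0$ and $m\geq1$, the map
\[
\HLW_k\longrightarrow\HLV_k,\qquad W\longmapsto I_\HLk(\gamma_W)=\sum_FW(F)\,I_\HLk(F),
\]
is a section of $f$. There are isomorphisms
\[
\HLW_k\cong\Ho^0(\HLD_k^*)\cong\HLV_k/\HLV_{k-1},
\]
given by $W\mapsto\gamma_W$ and by $I_\HLk$, and $I_\HLk$ maps $\bigoplus_{j\leq k}\Ho^0(\HLD^*_j)$ isomorphically onto $\HLV_k$.
\end{thm}

\begin{proof}
By Propositions \ref{P:Cocycle} and \ref{P:Symbol}, $I_\HLk(\gamma_W)$ has type $k$, and its weight system agrees with $W$ on chord diagrams. By STU the two are equal. So we have a section of $f$, and $\HLV_k/\HLV_{k-1}\cong\HLW_k$. If $\gamma\in\HLD^0_k$ is any cocycle and $W=f(I_\HLk(\gamma))$, then $\gamma-\gamma_W$ contains no chord diagram, so it is zero by Lemma \ref{L:ChordPart}. Hence $W\mapsto\gamma_W$ is bijective. The last statement follows by induction on $k$.
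\end{proof}

The formula in \cite[Theorem 5.8]{KMV} divides each term by $|\operatorname{Aut}(F)|$. This number is one for a forest, so the two formulas agree.

\subsection{Milnor invariants of homotopy string links}

For distinct indices $i_1,\dots,i_{k+1}$, the Milnor invariant $\mu_{i_1\cdots i_{k+1}}$ of string links is a link-homotopy invariant \cite{Mil,HL} of type $k$ \cite{BN2,Lin}.

\begin{thm}\label{T:Milnor}
For each such $\mu=\mu_{i_1\cdots i_{k+1}}$ there are unique weight systems $W_j\in\HLW_j$, $0\leq j\leq k$, with
\[
\mu=\sum_{j=0}^k\ \sum_{F\text{ of order }j}W_j(F)\,I_\HLk(F).
\]
The top one, $W_k$, is the weight system $f(\mu)$, and the terms with $j<k$ add up to an invariant of type $k-1$.
\end{thm}

\begin{proof}
Apply Theorem \ref{T:Universal} to $\mu\in\HLV_k$.
\end{proof}

\end{document}
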